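# Near-Optimal Sublinear-Time Access to Spectral Sparsifiers

Claude

*Autonomous unpublished manuscript*

## Abstract

We give two algorithms that provide access to a spectral sparsifier of an arbitrary simple graph $G$ with $n$ vertices and $m\ge n$ edges. Both use only degree and neighbor probes. Given an edge, they report its weight, possibly zero, in one fixed graph whose Laplacian is within a factor $1\pm\epsilon$ of the Laplacian of $G$.

The first algorithm spends $\tilde O(n)$ time on preprocessing and polylogarithmic time per edge. Its sparsifier has $O(n\log n/\epsilon^2)$ edges. Within this time it was previously known how to preserve connectivity (Bodwin and Fleischmann, *ITCS 2024*), or how to approximate the Laplacian with an additive error (Lee, 2013).

The second algorithm is a local computation algorithm, with no preprocessing. It makes $\tilde O(\sqrt m)$ probes per edge, and its sparsifier has $\tilde O(n/\epsilon^2)$ edges. We prove a lower bound showing that, for constant $\epsilon$, both algorithms are optimal up to polylogarithmic factors at every density.

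## 1 Introduction

A weighted subgraph $\tilde G$ of a graph $G$ is an *$\epsilon$-sparsifier* if the two Laplacians satisfy
$$(1-\epsilon)L_G\preceq L_{\tilde G}\preceq(1+\epsilon)L_G .$$
Such a subgraph approximately preserves all cuts, effective resistances and Laplacian eigenvalues. Following [BK96, ST11], Spielman and Srivastava [SS11] found one with $O(n\log n/\epsilon^2)$ edges in nearly linear time, by sampling edges according to their effective resistances.

Can a sparsifier be obtained without reading the graph? It cannot be written down in sublinear time, since it must contain every bridge and a bridge can be hidden anywhere. We therefore ask for *access* to it. A *$(P,Q)$-scheme* first preprocesses the graph with at most $P$ probes. Given an edge of $G$, it then makes at most $Q$ further probes and reports the weight of that edge. The answer depends only on $G$, the edge and a shared random tape, so all answers describe a single graph. The case $P=0$ is a *local computation algorithm* (LCA) [RTVX11]. A scheme with polylogarithmic query time is an *adjacency oracle* [BF24].

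A *degree probe* returns $\deg(x)$, and a *neighbor probe* returns the $i$-th neighbor of $x$. Our algorithms use only these. Our lower bound also allows *adjacency probes*, which return the position of $y$ in the list of $x$, if it has one.

**Previous work.** Research on access to sparse subgraphs has concentrated on connectivity and distances. Levi, Ron and Rubinfeld [LRR14] introduced LCAs for connected spanning subgraphs with $(1+\epsilon)n$ edges and proved a lower bound of $\Omega(\sqrt n)$. For maximum degree $\Delta$, Lenzen and Levi [LL18] gave an upper bound of $\tilde O(n^{2/3})\cdot\mathrm{poly}(\Delta/\epsilon)$. Parter et al. [PRVY19] extended this to spanners and proved a lower bound of $\Omega(\min\{\sqrt n,n^2/m\})$. Arviv et al. [ACLP23] reduced the cost for spanners to $O(n^{2/3}\Delta^2)$ neighbor probes.

Rubinfeld [Rub17] asked what can be done without a degree bound. Bodwin and Fleischmann [BF24] gave adjacency oracles with $\tilde O(n)$ preprocessing time for spanning subgraphs, and for $k$-connectivity certificates with polylogarithmic $k$. Their result is closely related to a theorem of Holm et al. [HKT+19]: if every vertex samples $k\ge c\log n$ incident edges, then in expectation only $O(n/k)$ edges join different components of the sample.

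For spectral approximation, the closest work is by Lee [Lee13]. In time $\tilde O(n/(\epsilon^2\delta))$ he approximates $x^{\mathsf T}L_Gx$ with a multiplicative error $1\pm\epsilon$ and an additive error $\delta\|x\|^2$. The additive term hides all sufficiently sparse cuts. We know of no earlier sublinear scheme with purely multiplicative error on general graphs, even for cuts.

**Our Results.** The following hold with high probability, meaning $1-O(1/n)$, on every simple graph.

- There is an adjacency oracle for an $\epsilon$-sparsifier with $O(n\log n/\epsilon^2)$ edges. Preprocessing takes $O(n\log^3n)$ probes and $\tilde O(n)$ time (Corollary 5.1).
- There is an LCA for an $\epsilon$-sparsifier with $O(n\log^5n/\epsilon^2)$ edges. It makes $O(\sqrt m\log^{2.5}n)$ probes per edge (Corollary 5.2).

Neither probe bound depends on $\epsilon$ or on the maximum degree. Conversely, every scheme for sparsifiers with $\tilde O(n)$ edges has $P=\tilde\Omega(n)$ or $Q(P+Q)=\tilde\Omega(m)$ (Theorem 6.1). Thus an adjacency oracle needs $\tilde\Omega(n)$ preprocessing, and an LCA needs $\tilde\Omega(\sqrt m)$ probes. We do not determine the trade-off between these two ends. Our results also do not subsume the $(1+\epsilon)n$ size bounds or the stretch bounds cited above.

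**The Exploration Method of Onak et al.** Onak, Ron, Rosen and Rubinfeld [ORRR12] estimate the size of a vertex cover by simulating greedy matching under random edge ranks. Building on [YYI09], they bound the exploration on average over its starting point. They then avoid reading whole neighborhoods. The ranks are divided into geometric layers, and a vertex reveals its low-ranked edges only when the exploration needs them. Data structures at the two ends of an edge keep these deferred decisions consistent, so the exploration behaves exactly as if all ranks had been drawn in advance.

**Our Algorithms.** We use this method to estimate effective resistances. To sample a sparsifier, it suffices to have upper bounds on the resistances of the edges whose *sum* is small. An individual bound may be very loose, so an average-case analysis is enough.

We explore random subgraphs by walks that stop at a small rate $\delta$. The main lemma says that, for all but a few edges of $G$, the walks from the two endpoints have overlapping distributions. This holds even though the walks run in the sample. For such edges, Lee's additive error can be removed. Consequently, a sample of $O(\log^2n)$ edges per vertex already yields resistance estimates of total size $O(n)$. This gives the adjacency oracle.

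The LCA cannot afford such a sample. Instead it looks for the sparsest layer in which walks from the endpoints of the queried edge meet. Meeting in a layer of density $p$ is evidence of resistance $\tilde O(p)$. The layer is generated by deferred decisions, at a cost of $O(1)$ probes per step.

**Other Related Work.** Several ingredients have earlier sources.

- Kapralov and Panigrahy [KP12] bound resistances through distances in subsamples of geometrically decreasing density. Cohen et al. [CLM+15] bound leverage scores through uniform samples.
- Selecting an edge by independent choices at its two ends appears in [ACLP23].
- Lemma 3.4 is a variant of the entropy inequality of Benjamini et al. [BDKY15].
- Lemma 4.5 is a standard Combes–Thomas estimate [CT73].
- Collisions of random walks were used by Goldreich and Ron [GR99].
- Our lower bound combines the planted bridge of [LRR14, PRVY19] with the hiding of edges in long lists from [PR07].

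Peng and Wang [PW26] recently studied LCAs for spanning trees of expanders.

## 2 The Estimate-Based Algorithm

Let $G=(V,E)$ be simple, with $V=[n]$ and $n$ larger than a suitable constant. The algorithms know $n$ and a bound $m\ge|E|$ with $n\le m\le n^2$. (If there are no isolated vertices, such a bound within a constant factor of $|E|$ can be found with $\tilde O(\sqrt n)$ degree probes [Fei06].) An edge $e=\{u,v\}$ has two *ports*: $(u,v)$ at $u$ and $(v,u)$ at $v$. We write $b_e=\mathbf 1_u-\mathbf 1_v$.

Let $H$ be a graph on $V$ with edge weights $\omega_e>0$. Its Laplacian is $L_H=\sum_e\omega_eb_eb_e^{\mathsf T}$, and we write $\mathcal E_H(f)=f^{\mathsf T}L_Hf$. Effective resistance is given by
$$1/R_H(u,v)=\min\{\mathcal E_H(f): f(u)=1,\ f(v)=0\}. \tag{1}$$
The minimum is attained by a function with values in $[0,1]$. For $e\in E$ we have $R_G(e)=b_e^{\mathsf T}L_G^+b_e\in[1/n,1]$.

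For $\delta>0$, let $\Gamma=(L_H+\delta I)^{-1}$. Consider the continuous-time walk that crosses each incident edge $e$ at rate $\omega_e$ and stops at rate $\delta$. Then $\Gamma(x,z)$ is the expected time that a walk from $x$ spends at $z$. Hence $\Gamma$ is symmetric and nonnegative, it is positive within components, and its rows sum to $1/\delta$. By the Markov property,
$$\Pr_x[\text{visit }z]=\frac{\Gamma(x,z)}{\Gamma(z,z)},\qquad \Gamma(x,y)\ge\frac{\Gamma(x,z)\Gamma(z,y)}{\Gamma(z,z)}. \tag{2}$$
If $H$ is simple with unit weights, then
$$\delta+\frac{\delta}{1+\delta}\deg_H(z)\ \le\ \frac1{\Gamma(z,z)}\ \le\ \delta+\deg_H(z). \tag{3}$$
Indeed, $1/\Gamma(z,z)$ is the minimum of $\mathcal E_H(f)+\delta\|f\|^2$ subject to $f(z)=1$. Each neighbor of $z$ contributes at least $\min_t((1-t)^2+\delta t^2)=\delta/(1+\delta)$. The choice $f=\mathbf 1_z$ gives the upper bound.

We use the following standard sampling lemma [SS11, Tro12, DMVZ20].

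**Lemma 2.1.** *There is a constant $c_0\geq1$ with the following property. Let $0<\epsilon<1$, let $y_1,\dots,y_N\in\mathbb R^n$, and let $M\succeq\sum_iy_iy_i^{\mathsf T}$. Let $\xi_i$ be $\lceil c_0\ln n\rceil$-wise independent Bernoulli variables with positive means*
$$p_i\ge\min\{1,\ c_0\epsilon^{-2}\ln n\cdot y_i^{\mathsf T}M^+y_i\}.$$
*Then with probability at least $1-n^{-10}$,*
$$-\epsilon M\preceq\sum_i(\xi_i/p_i-1)\,y_iy_i^{\mathsf T}\preceq\epsilon M .$$

Limited independence suffices for the following reason. Let $X$ be the sum conjugated by $(M^+)^{1/2}$, and let $\rho=c_0\epsilon^{-2}\ln n$. Under full independence, integrating the matrix Bernstein inequality gives $\mathbb E\operatorname{tr}X^{2t}\le 2n^2(O(t/\rho))^t$ for $t\le\rho$. This moment depends only on $2t$-wise marginals. Markov's inequality with $t=\lceil13\ln n\rceil$ then gives the lemma.

Call numbers $(\tilde R_e)_{e\in E}$ an *$S$-estimate* if $\tilde R_e\ge R_G(e)$ for every $e$, and $\sum_e\tilde R_e\le S$. Given these numbers, both of our schemes answer as follows.

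> **Algorithm 1: the weight of $e$.**
> 1. Obtain $\tilde R_e$.
> 2. Round $\min\{1,c_0\epsilon^{-2}\ln n\cdot\tilde R_e\}$ up to an integer power of two, and call the result $p_e$.
> 3. Evaluate an $O(\log n)$-wise independent hash function on $e$ to get a bit $\xi_e$ of mean $p_e$.
> 4. Return $\xi_e/p_e$.

The hash function is independent of the estimates, and $O(\log n)$ output bits suffice because $p_e\ge1/n$. Lemma 2.1 with $M=L_G$, together with Chebyshev's inequality for the number of edges, gives the following.

**Corollary 2.2.** *Given an $S$-estimate with $S\ge n$, Algorithm 1 defines, with high probability, an $\epsilon$-sparsifier with $O(S\log n/\epsilon^2)$ edges.*

Our task is therefore to produce estimates. Section 3 obtains them from a small global sample, and Section 4 obtains them by local exploration. Section 5 assembles the schemes, and Section 6 proves the lower bound.

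## 3 Bounding the Resistances in a Sampled Graph

Let $k=\lceil16c_0\ln^2n\rceil$. Each vertex $x$ activates each of its ports independently with probability $\min\{1,k/\deg(x)\}$. The *sample* $H$ contains every edge that has at least one active port. The edge gets weight $1/p_e$, where $p_e$ is the probability of this event. Different edges are independent, and $\mathbb E L_H=L_G$.

**Theorem 3.1.** *The sample $H$ has the following properties.*

*(a) For every $e\in E$, $\Pr[R_H(e)<R_G(e)/4]\le1/4$.*

*(b) With probability at least $1-n^{-10}$, $\sum_{e\in E}\min\{1,R_H(e)\}\le108n$.*

The sum in (b) is over all edges of $G$, including those outside the sample. Note that $H$ itself need not be a sparsifier, or even be connected.

We introduce some notation, which is also used in Section 4. Fix any weighted graph $H$ on $V$, any $\delta>0$, and any positive function $w$ on $V$. Define
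$$c(x)=\sum_zw(z)\Gamma(x,z),\qquad q_x(z)=\frac{w(z)\Gamma(x,z)}{c(x)}.$$
Each $q_x$ is a probability distribution. Call a pair $\{u,v\}$ *rough* if the total variation distance between $q_u$ and $q_v$ exceeds $1/2$.

**Lemma 3.2.** *If $\lambda L_G\preceq2L_H+\gamma I$ with $\lambda>0$, then at most $4(24\delta\ln n+\gamma)n/\lambda$ edges of $G$ are rough.*

**Lemma 3.3.** *If $w\equiv1$ and $e$ is not rough, then $R_H(e)\le4\,b_e^{\mathsf T}\Gamma b_e$.*

We first derive the theorem from these lemmas.

**Proof of Theorem 3.1.** For (a), let $f$ attain the minimum in (1) for $G$ and $e$. Then $1/R_H(e)\le\mathcal E_H(f)$ and $\mathbb E\,\mathcal E_H(f)=1/R_G(e)$. Markov's inequality gives the claim.

For (b), take $\delta=1/\ln n$, $w\equiv1$ and $M=L_G+\delta I$. The entries of $M^{-1}$ are nonnegative, so (3) gives, for $e=\{u,v\}$,
$$b_e^{\mathsf T}M^{-1}b_e\le M^{-1}(u,u)+M^{-1}(v,v)\le\frac{4\ln n}{\min\{\deg u,\deg v\}}.$$
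This is the observation behind the additive approximation of [Lee13]. Since $p_e\ge\min\{1,k/\min\{\deg u,\deg v\}\}$, Lemma 2.1 applies with $\epsilon=1/2$. With probability at least $1-n^{-10}$ it yields
$$L_G\preceq2L_H+\delta I,\qquad\text{and hence}\qquad\Gamma\preceq2M^{-1}.$$
By Lemma 3.2 there are at most $100n$ rough edges, and each contributes at most $1$. By Lemma 3.3 the other edges contribute at most
$$8\sum_{e\in E}b_e^{\mathsf T}M^{-1}b_e=8\operatorname{tr}(M^{-1}L_G)\le8n.\qquad∎$$

**Proof of Lemma 3.3.** Let $e=\{u,v\}$, and let $f:V\to[0,1]$ satisfy $f(u)=1$ and $f(v)=0$. Since $q_x=\delta\Gamma(x,\cdot)$,
$$1=b_e^{\mathsf T}\Gamma(L_H+\delta I)f=(\Gamma b_e)^{\mathsf T}L_Hf+(q_u-q_v)^{\mathsf T}f\le\sqrt{\mathcal E_H(\Gamma b_e)\,\mathcal E_H(f)}+\tfrac12 .$$
Also $\mathcal E_H(\Gamma b_e)\le b_e^{\mathsf T}\Gamma b_e$. Therefore $\mathcal E_H(f)\ge1/(4b_e^{\mathsf T}\Gamma b_e)$, and (1) gives the lemma. ∎

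To prove Lemma 3.2, we map each vertex $x$ to the unit vector $F_x=(\sqrt{q_x(z)})_{z\in V}$. The next lemma shows that this map varies slowly along the edges of $H$.

**Lemma 3.4.** $\displaystyle\sum_{\{u,v\}\in H}\omega_{uv}\|F_u-F_v\|^2\le12\,\delta n\ln n$.

**Proof of Lemma 3.2.** Apply the hypothesis to the vector $(F_x(z))_{x\in V}$ for each $z$, and add the results. By Lemma 3.4,
$$\lambda\sum_{\{u,v\}\in E}\|F_u-F_v\|^2\le24\delta n\ln n+\gamma n .$$
The total variation distance between $q_u$ and $q_v$ is at most $\frac12\|F_u-F_v\|\,\|F_u+F_v\|\le\|F_u-F_v\|$. Hence every rough edge contributes more than $1/4$ to the sum. ∎

**Proof of Lemma 3.4.** Write $L=L_H$ and $f_z(x)=w(z)\Gamma(x,z)$. Then $(L+\delta I)f_z\ge0$ at every vertex. Let $\alpha=1-1/\ln n$ and $N(x)=\sum_zf_z(x)^\alpha$. By concavity,
$$0<N(x)\le n^{1-\alpha}c(x)^\alpha\le3c(x)^\alpha .$$

For $0<s,t\le C$, Taylor's theorem gives
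$$\begin{aligned}s^\alpha-t^\alpha&\ge\alpha s^{\alpha-1}(s-t)+\tfrac{\alpha(1-\alpha)}2\max\{s,t\}^{\alpha-2}(s-t)^2\\&\ge\alpha s^{\alpha-1}(s-t)+\tfrac{\alpha(1-\alpha)}2C^{\alpha-1}(\sqrt s-\sqrt t)^2 .\end{aligned} \tag{4}$$
For an edge $\{u,v\}$ of $H$, put
$$C_{uv}=\max\{c(u),c(v)\},\qquad D_{uv}=\sum_z\Big(\sqrt{f_z(u)}-\sqrt{f_z(v)}\Big)^2 .$$
Fix $u$. Apply (4) with $s=f_z(u)$, $t=f_z(v)$ and $C=C_{uv}$, for each neighbor $v$ of $u$ and each $z$ in the component of $u$. Multiply by $\omega_{uv}$ and sum. Since $(Lf_z)(u)\ge-\delta f_z(u)$, we obtain
$$(LN)(u)\ge-\alpha\delta N(u)+\tfrac{\alpha(1-\alpha)}2\sum_v\omega_{uv}C_{uv}^{\alpha-1}D_{uv}.$$
Divide by $N(u)$, use $N(u)\le3C_{uv}^\alpha$ in each term of the last sum, and sum over $u$. The left side becomes
$$\sum_u\frac{(LN)(u)}{N(u)}=\sum_{\{u,v\}\in H}\omega_{uv}\Big(2-\frac{N(u)}{N(v)}-\frac{N(v)}{N(u)}\Big)\le0 .$$
Each edge appears twice on the right side, so
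$$\sum_{\{u,v\}\in H}\omega_{uv}\frac{D_{uv}}{C_{uv}}\le\frac{3\delta n}{1-\alpha}=3\delta n\ln n .$$
Finally, any nonzero vectors satisfy $\big\|\frac a{\|a\|}-\frac b{\|b\|}\big\|\le\frac{2\|a-b\|}{\max\{\|a\|,\|b\|\}}$. This gives $\|F_u-F_v\|^2\le4D_{uv}/C_{uv}$. ∎

## 4 Limiting the Exploration to a Few Walks

We now estimate the resistance of a single edge without preprocessing.

**Theorem 4.1.** *There is a procedure that, given $e\in E$, makes $O(\sqrt m\log^{2.5}n)$ degree and neighbor probes and returns a number $\tilde R_e$. With probability at least $1-n^{-2}$, these numbers form an $O(n\log^4n)$-estimate.*

Let $J=\lfloor\log_4(m/n)\rfloor$ and $T=\lceil c_1\sqrt{m\ln n}\rceil$, where $c_1$ is a large constant. For each layer $i\in\{1,\dots,J\}$ we use the following test. Its first step is only simulated, as explained in Section 4.1.

> **Algorithm 2: $\mathrm{Test}(\{u,v\},i)$.**
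> 1. Activate every port independently with probability $s=2^{-i}$. Let $a(z)$ be the number of active ports at $z$.
> 2. For each $x\in\{u,v\}$, start at $x$ and make $T$ steps. A step from $z$ is as follows.
>    - With probability $1/(1+a(z))$, return to $x$.
>    - Otherwise, draw a uniformly random active port $(z,y)$. Move to $y$ if $(y,z)$ is also active, and stay at $z$ if it is not.
> 3. Accept if some vertex was visited in both runs.

Throughout this section, $H$ is the unit-weight graph of the edges with *both* ports active. It contains each edge independently with probability $p=s^2=4^{-i}$. We take $\delta=1$ and $w(z)=1+a(z)$.

Suppose that each active port at the current vertex fires at rate $1$, and that a return also occurs at rate $1$. The sequence of events is then exactly the sequence of steps in Algorithm 2. Thus the run from $x$ is a sequence of independent walks of the kind described in Section 2. Each walk has $c(x)$ steps in expectation, counting its final return.

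The theorem rests on three lemmas. Put $K=1000\ln^2n$.

**Lemma 4.2.** *Algorithm 2 can be simulated exactly with $O(T)$ degree and neighbor probes.*

**Lemma 4.3.** *If $R_G(e)>K4^{-i}$, then $\mathrm{Test}(e,i)$ accepts with probability at most $1/4$.*

**Lemma 4.4.** *For each $i$, all but $O(4^in\log n)$ edges $e$ are accepted by $\mathrm{Test}(e,i)$ with probability at least $3/4$.*

**Proof of Theorem 4.1.** For each layer, run the test $\Theta(\log n)$ times independently. Let $i(e)$ be the largest layer in which a majority of the runs accept, with $i(e)=0$ if there is none. Return
$$\tilde R_e=\min\{1,K4^{-i(e)}\}.$$
The number of probes is $O(JT\log n)$.

By the Chernoff and union bounds, the following holds with probability at least $1-n^{-2}$, for all edges and layers. The majority rejects whenever the acceptance probability is at most $1/4$, and it accepts whenever that probability is at least $3/4$. No independence between different edges is needed.

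In this event, Lemma 4.3 gives $\tilde R_e\ge R_G(e)$ for every $e$. An edge with $i(e)=i<J$ was rejected in layer $i+1$. By Lemma 4.4 there are $O(4^in\log n)$ such edges. Therefore
$$\sum_e\tilde R_e\le K\big(m4^{-J}+J\cdot O(n\log n)\big)=O(n\log^4n).\qquad∎$$

### 4.1 A Data Structure for Accessing the Layer

When a step reaches $y$ from $z$, we need the status of the port $(y,z)$. We do not know its position in the list of $y$, and we cannot afford to search for it. As in [ORRR12], each vertex therefore keeps a structure that defers its decisions and can be consulted from the other end of an edge. These structures are discarded at the end of the test.

**Proof of Lemma 4.2.** When a vertex $y$ is first encountered, probe its degree and draw $a(y)$ from $\mathrm{Bin}(\deg(y),s)$. The structure at $y$ stores the list positions probed so far and a set of *identified* neighbors. Each identified neighbor is marked active or inactive. Let $U(y)$ be the number of unidentified neighbors, and let $a'(y)$ be $a(y)$ minus the number of neighbors marked active. There are two operations.

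- **$\mathrm{status}(y,z)$**, where $z$ is known to be a neighbor of $y$. If $z$ is unidentified at $y$, identify it, marking it active with probability $a'(y)/U(y)$. Return its mark.
- **$\mathrm{draw}(y)$.** With probability $1-a'(y)/a(y)$, return a uniformly random neighbor that is marked active. Otherwise, probe unprobed positions in uniformly random order until an unidentified neighbor appears. Identify it, mark it active and return it.

Consider the true process, conditioned on the counts and statuses revealed so far. At each $y$, the remaining active ports form a uniformly random $a'(y)$-subset of the ports to unidentified neighbors. These subsets are independent across vertices. This holds when $a(y)$ is revealed, and it continues to hold after either operation.

Under this distribution, the first operation uses the correct probability. For the second, note that every probed position holds an identified neighbor. Hence the search returns a uniformly random unidentified neighbor. By symmetry, this is also the distribution of a uniformly random remaining active port. The simulation is therefore exact.

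Each step identifies at most two neighbors and creates at most one structure. Distinct neighbor probes at $y$ return distinct vertices, and each of these is identified at $y$ by the end of the operation. The number of neighbor probes is thus at most the number of identifications, which is $O(T)$. ∎

### 4.2 Edges of High Resistance Are Rejected

A walk may take many steps, so the path it finds need not be short. We show that it is nevertheless unlikely to travel far with respect to any function of low energy.

**Lemma 4.5.** *If $\phi(x)=0$ and $\mathcal E_H(\phi)\le1/2$, then $\Gamma(x,z)\le\sqrt2\exp(-\phi(z))$ for every $z$.*

**Proof.** Let $g=\Gamma(x,\cdot)$ and $h=\exp(\phi)g$, with products taken pointwise. Since $(I+L_H)g=\mathbf 1_x$, expanding edge by edge gives
$$\begin{aligned}1\ge g(x)&=\big\langle\exp(2\phi)g,\ (I+L_H)g\big\rangle\\&=\|h\|^2+\mathcal E_H(h)-\sum_{\{y,z\}\in H}2h(y)h(z)\big(\cosh(\phi(y)-\phi(z))-1\big).\end{aligned}$$
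On every edge $|\phi(y)-\phi(z)|\le1$, and $\cosh t-1\le t^2$ for $|t|\le1$. Also $2h(y)h(z)\le\|h\|^2$. The last sum is therefore at most $\|h\|^2\mathcal E_H(\phi)\le\|h\|^2/2$. Hence $\|h\|^2\le2$. ∎

**Proof of Lemma 4.3.** Let $e=\{u,v\}$, and let $f$ attain the minimum in (1) for $G$. Then $\mathbb E\,\mathcal E_H(f)=p/R_G(e)<1/K$. With probability at least $4/5$ we have $\mathcal E_H(f)\le5/K$. Fix such an $H$, and let $\beta=10\ln n$, so that $\mathcal E_H(\beta f)\le1/2$.

Apply Lemma 4.5 at $v$ with $\phi=\beta f$, and at $u$ with $\phi=\beta(1-f)$. Every vertex $z$ then satisfies
$$\min\{\Gamma(u,z),\Gamma(v,z)\}\le\sqrt2\exp(-\beta/2)=\sqrt2\,n^{-5}.$$
By (2) and (3), a single walk from $x$ visits $z$ with probability at most $n\Gamma(x,z)$. Each run starts at most $T+1\le n^2$ walks. So both runs visit $z$ with probability at most $\sqrt2/n^2$. Summing over $z$, the test accepts with probability at most $1/5+\sqrt2/n\le1/4$. ∎

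### 4.3 Most Edges Are Accepted

Define
$$A=\sum_zw(z),\qquad\Lambda=\max_zw(z)\Gamma(z,z),\qquad B=\sqrt{\Lambda A}.$$
The next lemma is a birthday bound for whole trajectories.

**Lemma 4.6.** *Fix the active ports. If $\{u,v\}$ is not rough and $T\ge2\cdot10^5B$, then the two runs meet with probability at least $0.9$.*

**Proof of Lemma 4.4.** Let $\rho=4c_0\ln n$. Apply Lemma 2.1 with $\epsilon=1/2$, $y_e=\sqrt p\,b_e$ and $M=pL_G+2\rho I$. Its hypothesis holds because $y_e^{\mathsf T}M^{-1}y_e\le p/\rho$. With probability at least $1-n^{-10}$ we get
$$pL_G\preceq2L_H+2\rho I .$$
Lemma 3.2 holds for every positive $w$, including one that depends on the sample. So the expected number of rough edges is $O(n\log n/p)$. Consequently, all but $O(n\log n/p)$ edges are rough with probability at most $1/20$.

We next bound $B$. Since $s\ge\sqrt{n/m}\ge n/m$, we have $\mathbb EA\le n+2sm\le3sm$. Thus $A\le300sm$ with probability at least $0.99$.

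Given the active ports at $z$, the degree $\deg_H(z)$ has distribution $\mathrm{Bin}(a(z),s)$. By the Chernoff bound, with probability at least $1-1/n$ every $z$ satisfies
$$s\,a(z)\le2\deg_H(z)+16\ln n .$$
By (3), $\Gamma(z,z)\le1/(1+\deg_H(z)/2)$. It follows that $\Lambda\le17\ln n/s$.

When both events occur, $B^2\le5100\,m\ln n$, and the condition on $T$ in Lemma 4.6 holds for large $c_1$. Apart from the exceptional edges, the total rejection probability is at most $0.05+0.01+1/n+0.1<1/4$. ∎

**Proof of Lemma 4.6.** By (2), $\Gamma(x,z)\le\Gamma(z,z)$. The rows of $\Gamma$ sum to $1$, so Cauchy–Schwarz gives, for every $x$,
$$c(x)^2\le A\sum_zw(z)\Gamma(x,z)^2\le A\Lambda=B^2. \tag{5}$$
Let $\theta=1000B$. For $x\in\{u,v\}$, consider the first $N_x=\lceil\theta/c(x)\rceil$ walks from $x$. By (5), $\theta\le N_xc(x)\le2\theta$. By Markov's inequality, these walks finish within $T\geq200\theta$ steps, on both sides, with probability at least $0.98$. It remains to show that the two families of walks are likely to meet.

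Let $\tau_x(z)$ be the total time that the $N_x$ walks spend at $z$, and let $g_x(z)=N_x\Gamma(x,z)$ be its mean. Put $\bar g=\max\{g_u,g_v\}$. All sums below range over vertices with $\bar g>0$. Define
$$X=\sum_z\frac{w(z)}{\bar g(z)}\,\tau_u(z)\tau_v(z).$$
If $X>0$, then the walks meet. Since $w(z)g_x(z)\ge\theta q_x(z)$ and the pair is not rough,
$$\mathbb EX=\sum_zw(z)\min\{g_u(z),g_v(z)\}\ge\theta/2 .$$

For a single walk from $x$, the expected product of its times at $z$ and at $y$ is $(\Gamma(x,z)+\Gamma(x,y))\Gamma(z,y)$. Hence
$$\mathbb E[\tau_x(z)\tau_x(y)]\le g_x(z)g_x(y)+(g_x(z)+g_x(y))\Gamma(z,y).$$
Multiply the bounds for $u$ and $v$, sum over $z$ and $y$ with the coefficients from $X^2$, and subtract $(\mathbb EX)^2$. Using $g_x\le\bar g$, we get
$$\begin{aligned}\operatorname{Var}X\le{}&\sum_{x\in\{u,v\}}\sum_{z,y}w(z)w(y)\big(g_x(z)+g_x(y)\big)\Gamma(z,y)\\&+\sum_{z,y}w(z)w(y)\frac{(\bar g(z)+\bar g(y))^2}{\bar g(z)\bar g(y)}\Gamma(z,y)^2 .\end{aligned}$$
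For each $x$, the inner sum in the first line equals $2\sum_zw(z)g_x(z)c(z)$. By (5) this is at most $4\theta B$.

In the second line, the fraction is at most $2\bar g(z)/\bar g(y)+2\bar g(y)/\bar g(z)$. By (2), $\bar g(z)\Gamma(z,y)/\bar g(y)\le\Gamma(z,z)$. By symmetry, the second line is therefore at most
$$4\sum_{z,y}w(z)\Gamma(z,z)\,w(y)\Gamma(z,y)\le4\Lambda A=4B^2 .$$
Thus $\operatorname{Var}X\le12\theta B$. Chebyshev's inequality gives $\Pr[X=0]\le48B/\theta<0.05$, which completes the proof. ∎

## 5 The Near-Optimal Algorithms

### 5.1 Near-Linear Preprocessing

We use the following result of Spielman and Srivastava [SS11, Theorem 2], with constants adjusted. For a graph $H$ on $V$ with polynomially bounded weights, one can compute in time $\tilde O(n+|E(H)|)$ vectors $z_x\in\mathbb R^{O(\log n)}$ such that, with probability at least $1-n^{-10}$,
$$R_H(u,v)\le\|z_u-z_v\|^2\le2R_H(u,v)$$
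for all $u,v$ in the same component.

The preprocessing draws $r=\Theta(\log n)$ independent samples $H_1,\dots,H_r$ as in Section 3, with $r$ odd. The active positions in each list are generated by geometric jumps, so inactive positions are never read. This takes $O(rnk)=O(n\log^3n)$ probes, except with negligible probability, in which case we abort. For each sample we store its components and the vectors above.

Given $e=\{u,v\}$, let $\hat R_j(e)$ be the stored squared distance for $H_j$, or $\infty$ if $u$ and $v$ lie in different components of $H_j$. Set
$$\tilde R_e=\min\{1,\ 4\operatorname{median}_j\hat R_j(e)\}.$$
By Theorem 3.1(a) and the Chernoff bound, $\tilde R_e\ge R_G(e)$ for all $e$, except with probability $n^{-3}$. At least half of the values are no smaller than their median, so
$$\tilde R_e\le\frac{16}r\sum_j\min\{1,R_{H_j}(e)\}.$$
By Theorem 3.1(b), the estimates sum to $O(n)$. Corollary 2.2 now gives the following.

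**Corollary 5.1.** *There is an adjacency oracle that, with high probability, represents an $\epsilon$-sparsifier with $O(n\log n/\epsilon^2)$ edges. It is built with $O(n\log^3n)$ degree and neighbor probes in $\tilde O(n)$ time. A query takes polylogarithmic time and makes no probes.*

### 5.2 No Preprocessing

Run Algorithm 1 with the procedure of Theorem 4.1. The procedure reads its random choices from the shared tape and treats the endpoints of an edge in increasing order. Each answer is then a function of the graph, the edge and the tape.

**Corollary 5.2.** *There is an LCA that makes $O(\sqrt m\log^{2.5}n)$ degree and neighbor probes per query and, with high probability, represents an $\epsilon$-sparsifier with $O(n\log^5n/\epsilon^2)$ edges.*

### 5.3 Adapting the Algorithms to Weighted Graphs

Suppose that the edge weights $\omega_e$ lie in $[1,\mathrm{poly}(n)]$, that probes and queries report weights, and that each list is sorted by weight. Let $G_j$ be the unweighted graph of the edges with $\omega_e\in[2^j,2^{j+1})$. Its lists are intervals of the original lists and can be located by binary search.

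For $e\in G_j$ we have $\omega_eR_G(e)\le2R_{G_j}(e)$. We may therefore estimate resistances in each $G_j$ separately, double the estimates, and apply Lemma 2.1 with $y_e=\sqrt{\omega_e}\,b_e$. Both corollaries continue to hold with additional polylogarithmic factors.

## 6 A Matching Lower Bound

For $\epsilon<1$, a sparsifier contains an edge from every nonempty cut. This is the only property we use.

**Theorem 6.1.** *There is a constant $c>0$ with the following property. Let $\lambda\ge1$, $g=40\lambda+1$, $d\ge g$ and $h\ge1/c$ be integers. Put $n=2ghd$ and $m=n(d+g-2)/2$.*

*Suppose that a $(P,Q)$-scheme, which may use adjacency probes, has the following guarantee on every simple graph with $n$ vertices and $m$ edges. With probability at least $2/3$, it keeps at most $\lambda n$ edges and keeps an edge from every nonempty cut. Then*
$$P\ge cn/\lambda^2\qquad\text{or}\qquad Q(P+Q)\ge cm/\lambda^3 .$$

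These parameters cover average degrees from $\Theta(\lambda)$ to $\Theta(n/\lambda)$. Taking $\lambda$ polylogarithmic gives the bounds stated in the introduction.

**The construction.** The base graph $F$ has $g$ groups, each consisting of $h$ disjoint cliques of size $d$. Between every two groups we place an independent uniformly random perfect matching, whose edges we call *special*. A vertex has one *slot* for each other member of its clique and one for each other group. Its list is an independent uniformly random ordering of these slots.

Choose a uniformly random vertex $x^*$ and a uniformly random special slot of $x^*$. Let $e^*$ be the edge in this slot. Give each clique an independent random bit, and let $\chi(x)$ be the bit of the clique containing $x$.

For $j\in\{0,1\}$, define a graph $G^j$ on $V(F)\times\{0,1\}$. Each edge $e=\{x,y\}$ of $F$ has the two copies $\{(x,b),(y,b\oplus\sigma_e)\}$ for $b\in\{0,1\}$, where
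$$\sigma_e=\chi(x)\oplus\chi(y)\oplus j\cdot[e=e^*].$$
List orders are inherited from $F$. In the first phase we run the preprocessing. In the second phase we query both copies of $e^*$.

A probe to $G^j$ can be answered by one probe to $F$, together with the sign of the edge found, if any. Call a vertex of $F$ *exhausted* once at least $d/4$ probes have been made at it within one phase. At that moment we reveal its entire list. Let $\mathcal R$ be the multigraph whose nodes are the cliques and whose edges are the revealed special edges, including $e^*$.

**Lemma 6.2.** *Suppose that both inequalities of Theorem 6.1 fail and $c$ is small enough. Then, in the run on $G^0$, the edge $e^*$ is a bridge of the final $\mathcal R$ with probability at least $0.9$.*

**Proof of Theorem 6.1.** Suppose that both inequalities fail. The graph $G^0$ is independent of $e^*$, and $F$ has $10\lambda n$ special edges. So on $G^0$, both copies of $e^*$ are dropped with probability at least $\frac23\cdot\frac9{10}=0.6$. By Lemma 6.2, with probability at least $0.5$ they are both dropped and $e^*$ is also a bridge of $\mathcal R$.

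Fix all random choices other than $\chi$, and consider such a run. Flip $\chi$ on the component of $\mathcal R-e^*$ that contains the clique of $x^*$, and call the result $\chi'$. Every revealed edge has the same sign in $G^1$ under $\chi'$ as in $G^0$ under $\chi$. The two runs are therefore identical. The map $\chi\mapsto\chi'$ is injective on these runs, because the run on $G^1$ determines the flipped component.

Thus both copies of $e^*$ are dropped on $G^1$ with probability at least $0.5$. But in $G^1$ they are the only edges leaving $\{(x,b):b=\chi(x)\}$. This contradicts the success probability of $2/3$. ∎

**Proof of Lemma 6.2.** Condition on $\chi$ and on the random tape, so that the run is a deterministic exploration of $F$. Put $t_1=gP/d$ and $t_2=gQ/d$. We have $m\le2ghd^2$ and $g=\Theta(\lambda)$. The two failed inequalities therefore give $t_1=O(ch)$ and $t_2(t_1+t_2)=O(ch)$. Since $ch\ge1$, it follows that
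$$(1+t_2)(1+t_1+t_2)=O(ch). \tag{6}$$
The total number of revealed edges and non-edges of the matchings is at most $1+(P+2Q)(1+4g/d)$. By (6), this is at most $hd/2$ for small $c$.

We claim that, given the history, an unresolved special slot of $x$ leads to any specified vertex $y$ with probability at most $2/(hd)$. Take a matching that is consistent with the history and contains $\{x,y\}$. Exchange partners between this pair and one of the other $hd-1$ pairs. Each revealed edge or non-edge forbids at most one exchange, and each resulting matching determines the original one. This proves the claim.

We next count the special edges revealed. At a vertex that is not exhausted, fewer than $d/2$ positions are known. A neighbor probe there reveals a new special edge with probability at most $2g/d$. An adjacency probe does so with probability at most $2/(hd)$. A phase with $Z$ probes exhausts at most $4Z/d$ vertices, and each of them reveals fewer than $g$ special edges. By Markov's inequality, with probability at least $0.98$ the two phases reveal at most $T_1=O(t_1)$ and $T_2=1+O(t_2)$ special edges, respectively.

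Call a clique *touched* if it is incident to a revealed special edge. While the two bounds hold, consider the following events in the second phase.

- The clique of $x^*$ is touched at the start of the phase. This has probability at most $2T_1/(gh)$.
- A newly resolved slot, including that of $e^*$, leads to a touched clique. By the claim, this has total probability at most $4T_2(T_1+T_2)/h$.
- An adjacency probe reveals a new special edge. This has probability at most $4Q/(hd)$.

By (6), these probabilities sum to $O(c)$. If none of the events occurs, then $e^*$ joins two isolated nodes of $\mathcal R$, and every later edge has an isolated endpoint when it is added. Hence $e^*$ lies on no cycle. For small $c$, the total failure probability is at most $0.1$. ∎
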